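\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Superinjective Simplicial Maps into Complexes of Curves and Injective Homomorphisms of Right-Angled Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a compact, connected, orientable surface of negative Euler characteristic, with complex of curves $\C(S)$ and mapping class group $Mod_S$. We prove that a countable graph has a superinjective embedding in some $\C(S)$ iff it has a proper coloring by finitely many colors in which any two color classes span a disjoint union of complete bipartite graphs. The same condition characterizes the right-angled Artin groups, finitely generated or not, which embed in mapping class groups. It follows that every curve graph is an induced subgraph of the extension graph of a finite graph, and that all right-angled Artin subgroups of $Mod_S$ embed in one finitely generated right-angled Artin group. It also follows that superinjective maps are not rigid when the target is large: if $S'$ is closed and has large genus, there is a superinjective map $\C(S)\rightarrow\C(S')$ whose image consists of separating curves and lies in finitely many orbits of an abelian group of multitwists.
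\end{abstract}

\section{Introduction}

All surfaces in this paper are compact, connected and orientable, and have negative Euler characteristic. For a surface $S$ we write $Mod_S$ for its mapping class group and $\C(S)$ for its complex of curves, which we identify with its 1-skeleton. A \textit{superinjective embedding} of a graph $K$ in $\C(S)$ is an injective map on vertices such that two distinct vertices are adjacent in $K$ iff their images have geometric intersection number zero. In other words, it realizes $K$ as an induced subgraph of $\C(S)$. The right-angled Artin group of $K$ is denoted by $A(K)$.

In section 2, we fix the terminology and describe circles by paths in a trivalent spine of the surface.

In section 3, we show that a circle which does not cross a given path can run along it in only boundedly many ways, however long the path is.

In section 4, we use this bound to color $\C(S)$.

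In section 5, we construct superinjective embeddings from colorings.

In section 6, we construct injective homomorphisms of right-angled Artin groups from colorings and complete the proof of the characterization.

The starting point is the following theorem, which extends Ivanov's theorem on automorphisms of $\C(S)$ \cite{Iv1}.

\begin{theorem}{\bf (Irmak) \cite{Ir}}\label{irmak}
If $S$ is closed and has genus at least 3, then every superinjective simplicial map $\C(S)\rightarrow\C(S)$ comes from a homeomorphism of $S$.
\end{theorem}

Shackleton \cite{Sh} and Hern\'andez Hern\'andez \cite{He} extended Theorem \ref{irmak} to maps $\C(S)\rightarrow\C(S')$ where the complexity of $S'$ is at most that of $S$. When $S'$ is larger, superinjective maps can be obtained by puncturing $S$ and embedding the result in $S'$; see \cite{AS} for a survey of rigidity for maps between different surfaces. This raises two questions. Does every superinjective map $\C(S)\rightarrow\C(S')$ come from a geometric relation between the two surfaces? And which graphs have superinjective embeddings in complexes of curves at all? The next two theorems tie the second question to the subgroup structure of $Mod_S$. The multicurve graph $\M(S)$ and the extension graph $\Lambda^e$ are defined in section 2.

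\begin{theorem}{\bf (Koberda) \cite{Ko}}\label{koberda}
If a finite graph $K$ is an induced subgraph of $\C(S)$, then $A(K)$ embeds in $Mod_S$.
\end{theorem}

\begin{theorem}{\bf (Kim, Koberda) \cite{KK1,KK2}}\label{kimkoberda}
Let $K$ and $\Lambda$ be finite graphs.

(i) If $A(K)$ embeds in $Mod_S$, then $K$ is an induced subgraph of $\M(S)$.

(ii) If $K$ is an induced subgraph of $\Lambda^e$, then $A(K)$ embeds in $A(\Lambda)$.
\end{theorem}

Several necessary conditions for $K$ to be an induced subgraph of $\C(S)$ are known. The surface bounds the clique number of $K$, its chromatic number \cite{BBF,KK2,GGV}, and its nested complexity length, an invariant introduced by Bering, Conant and Gaster \cite{BCG}. Aougab, Biringer and Gaster studied the question algorithmically \cite{ABG}. We give a condition which is both necessary and sufficient, provided the surface is allowed to change.

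\begin{defn}\label{rect}
A proper coloring of the vertices of a graph is {\bf rectangular} if the following holds: whenever $u,u'$ have the same color, $v,v'$ have the same color, and $uv$, $u'v$, $u'v'$ are edges, $uv'$ is also an edge.
\end{defn}

Equivalently, each component of the subgraph spanned by two color classes is a single vertex or a complete bipartite graph. We prove the following three theorems.

\begin{theorem}\label{main1}
For a countable graph $K$ the following are equivalent.

(i) $K$ has a superinjective embedding in $\C(S)$ for some surface $S$.

(ii) $K$ is an induced subgraph of $\Lambda^e$ for some finite graph $\Lambda$.

(iii) $A(K)$ embeds in $Mod_S$ for some surface $S$.

(iv) $A(K)$ embeds in a finitely generated right-angled Artin group.

(v) $K$ has a rectangular coloring with finitely many colors.

\noindent Moreover, there is an absolute constant $C$ such that if (i) or (iii) holds for $S$, then (v) holds with at most $2^{Cn^3\log n}$ colors, where $n=|\chi(S)|+1$. If (v) holds with $k$ colors, then (i) holds for every closed surface of genus at least $k^2+k+1$, and (ii) and (iv) hold for a graph $\Lambda_k$ which depends only on $k$.
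\end{theorem}

\begin{theorem}\label{main2}
Let $S$ be a surface. For every closed surface $S'$ of sufficiently large genus there is a superinjective simplicial map $\lambda:\C(S)\rightarrow\C(S')$ such that

(i) every vertex in the image of $\lambda$ is the class of a separating circle bounding a torus with one hole,

(ii) these vertices lie in finitely many orbits of a free abelian group generated by Dehn twists about disjoint circles.
\end{theorem}

\begin{theorem}\label{main3}
For every surface $S$ there is a finite graph $\Lambda$ such that $\C(S)$ is an induced subgraph of $\Lambda^e$, and such that $A(\Lambda)$ contains a copy of $A(\C(S))$ and of every right-angled Artin subgroup of $Mod_S$. In particular, all these groups embed in $GL_d(\Z)$ for one $d=d(S)$.
\end{theorem}

Theorems \ref{main2} and \ref{main3} come from applying the constructions behind Theorem \ref{main1} to $K=\C(S)$. Theorem \ref{main2} answers the first question in the negative. Indeed, suppose that $S$ has positive genus. Puncturing, embedding, and lifting to a branched cover all keep a nonseparating circle nonseparating, so $\lambda$ is not a composition of these operations. No continuous map $S'\rightarrow S$ carries $\lambda(\alpha)$ back to $\alpha$ for even one nonseparating $\alpha$. Also, $\lambda$ sends no pair of circles to a pair intersecting once, whereas preservation of such pairs is the central step in the proof of Theorem \ref{irmak}. Kim and Koberda developed the extension graph as an analogue of the curve graph \cite{KK1,KK3}. By Theorem \ref{main1}, the two families of graphs have exactly the same induced subgraphs.

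The main work is the implication from (i) to (v). Its proof is elementary and uses no coarse geometry of $\C(S)$. The coloring depends on a spine of the surface, and is not obtained from a finite quotient of $Mod_S$. We borrow ideas from outside surface topology. Section 3 adapts the analysis of special factors from combinatorics on words \cite{Ca}. The labels in section 4 are chosen by the greedy method used for sparse graphs \cite{NO}, and they serve the same purpose as bounded time stamps in distributed computing \cite{MS}. Rectangular colorings generalize star colorings \cite{ACKKR}, and give equality-based labeling schemes in the sense of \cite{HWZ}.

Our results do not describe the induced subgraphs of one fixed $\C(S)$ exactly. The genus that we obtain in Theorem \ref{main2} is $2^{O(n^3\log n)}$, and we do not know the smallest genus at which nongeometric superinjective maps appear.

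\section{Notations and Preliminaries}

A \textit{circle} on $S$ is a simple closed curve which is neither null-homotopic nor homotopic to a boundary component. The vertices of $\C(S)$ are the isotopy classes of circles, and distinct vertices $\alpha,\beta$ are adjacent if their geometric intersection number $i(\alpha,\beta)$ is zero. A simplicial map between complexes of curves is \textit{superinjective} if it preserves the relation $i(\alpha,\beta)\neq0$. Since these complexes are flag complexes, a superinjective embedding of their 1-skeleta is such a map. The Dehn twist about $\alpha$ is denoted by $t_\alpha$. Isotopies are not required to fix $\partial S$ pointwise.

A \textit{multicurve} is a nonempty simplex of $\C(S)$. The graph $\M(S)$ has the multicurves as vertices, and distinct multicurves $\alpha,\beta$ are adjacent if $i(\alpha,\beta)=0$. Adjacent multicurves may have common components. The graph $\C(S)$ is an induced subgraph of $\M(S)$.

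Graphs other than the spine $G$ below have no loops or multiple edges. The group $A(K)$ is generated by the vertices of $K$, subject to the relations that adjacent vertices commute. Two distinct generators commute only if they are adjacent, and if $K'$ is an induced subgraph of $K$, then $A(K')$ is a subgroup of $A(K)$. The vertices of the \textit{extension graph} $\Lambda^e$ are the conjugates in $A(\Lambda)$ of the vertices of $\Lambda$, and two distinct conjugates are adjacent if they commute.

Suppose now that $\partial S\neq\emptyset$. Fix a trivalent graph $G\subset S$ onto which $S$ deformation retracts. It has $N=6|\chi(S)|\geq6$ directed edges. A \textit{path} is a finite edge path in $G$ which has at least one edge and does not backtrack. Its reverse is denoted by $\bar w$. Prefixes, suffixes and subpaths also have at least one edge.

A path $w$ has two extensions by one edge at its end. We denote them by $wL$ and $wR$, according as the new edge lies to the left or to the right for a traveler moving along $w$. It also has two extensions by one edge at its beginning. We denote them by $Lw$ and $Rw$, according as the new edge lies to the left or to the right for the same traveler. Thus $LwR$ joins $w$ from the left and leaves it to the right. The letters $X,Y,Z$ stand for elements of $\{L,R\}$, and we put $L^*=R$, $R^*=L$. The reverse of $XwY$ is $Y^*\bar wX^*$.

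\begin{defn}
A {\bf language} is a set of paths closed under reversal and under taking subpaths. Two languages {\bf cross} if there is a path $w$ such that one of them contains $LwR$ and the other contains $RwL$. A language is {\bf simple} if it does not cross itself.
\end{defn}

For a path $v$, let $\LL(v)$ be the language of subpaths of $v$ and $\bar v$. We call $v$ \textit{simple} if $\LL(v)$ is simple. A simple path may traverse an edge many times.

Each component of a multicurve $\alpha$ is represented by a unique loop in $G$ without backtracking, which gives a periodic bi-infinite edge path. Let $\LL(\alpha)$ be the language of finite subpaths of these bi-infinite paths and of their reverses. The following criterion is well known \cite{BS,CL}.

\begin{lemma}\label{cross}
Two multicurves $\alpha,\beta$ satisfy $i(\alpha,\beta)\neq0$ iff $\LL(\alpha)$ and $\LL(\beta)$ cross. In particular, $\LL(\alpha)$ is simple.
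\end{lemma}

\begin{proof}
The universal cover of $G$ is a planar trivalent tree, and the components of $\alpha$ and $\beta$ lift to periodic lines in it. We have $i(\alpha,\beta)\neq0$ iff the ends of some line of $\alpha$ are linked with the ends of some line of $\beta$. Distinct periodic lines have no common end. Since the tree is trivalent, they are either disjoint, and then unlinked, or they meet in a finite segment $w$ with at least one edge. In the second case they are linked iff one of them contains $LwR$ and the other contains $RwL$.
\end{proof}

We keep $S$, $G$ and $N$ fixed through Lemma \ref{types}.

\section{Circles Running Along a Path}

In this section $v$ is a simple path and $\LL=\LL(v)$. All the bounds will be independent of $v$.

\begin{defn}
An {\bf entrance} is a path $Xy$ such that $y\in\LL$, $Xy\notin\LL$, and $\LL\cup\LL(Xy)$ is simple. A {\bf passage} is a path $XyY$ such that $y\in\LL$, $Xy\notin\LL$, $yY\notin\LL$, and $\LL\cup\LL(XyY)$ is simple.
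\end{defn}

We need three kinds of elements of $\LL$. Call $w\in\LL$ \textit{special} if both $Lw$ and $Rw$ are in $\LL$, \textit{initial} if neither of them is in $\LL$, and \textit{terminal} if $\bar w$ is initial. An initial path is \textit{minimal} if none of its proper prefixes is initial, and a terminal path is \textit{minimal} if its reverse is a minimal initial path.

An initial path is a prefix of $v$ or of $\bar v$. Hence there are at most two minimal initial paths, and at most two minimal terminal paths. An element of $\LL$ which has an initial prefix is itself initial. So if $wZ$ is initial and $w$ is not, then $wZ$ is minimal.

\begin{lemma}\label{special}
There are at most $N$ special paths $w$ such that neither $wL$ nor $wR$ is special.
\end{lemma}

\begin{proof}
A prefix of a special path is special. Suppose that two special paths have the same first edge and neither is a prefix of the other, and let $p$ be their longest common prefix. Then $pL$ and $pR$ are special, so $LpR,RpL\in\LL$. This is impossible because $\LL$ is simple. Hence the special paths with a given first edge are the prefixes of one path, and $w$ must be this path.
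\end{proof}

\begin{lemma}\label{entrances}
There is a set of at most $6N$ paths such that every entrance is a prefix of one of them.
\end{lemma}

\begin{proof}
There are finitely many entrances. We arrange them in a rooted forest: the children of an entrance $Xy$ are those of $XyL$, $XyR$ which are entrances. Every entrance is a prefix of a leaf, and the number of leaves is the number of roots plus the number of entrances with two children.

Claim I: There are at most $4N+8$ roots.

Proof of Claim I: At most $2N$ entrances have two edges. Any longer root has the form $XwZ$, where $Xw\in\LL$, $wZ\in\LL$ and $XwZ\notin\LL$. In particular, $w$ is neither initial nor terminal. If $wZ$ is initial, then it is minimal, and this accounts for at most four roots. In the same way, there are at most four roots for which $Xw$ is terminal.

For each of the remaining roots, $Xw$ has an extension in $\LL$ at its end and $wZ$ has one at its beginning. Since $XwZ\notin\LL$, we get
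\[
XwZ^*\in\LL,\qquad X^*wZ\in\LL .
\]
If $Z=X$, these two paths are $LwR$ and $RwL$, which is impossible. So $Z=X^*$, and they are $LwL$ and $RwR$. The root $XwX^*$ is not in $\LL$. Neither is $X^*wX$, because $\LL\cup\LL(XwX^*)$ is simple. Thus $w$ is special, while $wL$ and $wR$ are not. By Lemma \ref{special} there are at most $N$ choices for $w$, and so at most $2N$ such roots. This proves Claim I.

Claim II: At most four entrances have two children.

Proof of Claim II: Let $Xy$ have two children. Then $yL,yR\in\LL$. We have $XyX\notin\LL$ because $Xy\notin\LL$, and $X^*yX\notin\LL$ because $XyX^*$ is an entrance. So $yX$ is initial. If $y$ is not initial, then $yX$ is a minimal initial path, and it determines $y$ and $X$. This gives at most two entrances. If $y$ is initial, then so are $yL$ and $yR$. One of them is then a prefix of $v$ and the other is a prefix of $\bar v$, so $y$ is the longest common prefix of $v$ and $\bar v$. This gives at most two more entrances, and proves Claim II.

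Hence there are at most $4N+12\leq6N$ leaves.
\end{proof}

\begin{lemma}\label{passages}
There are at most $72N^2$ passages.
\end{lemma}

\begin{proof}
If $XyY$ is a passage, then $Xy$ and the reverse of $yY$ are entrances. Assign to the passage an ordered pair of paths from the set in Lemma \ref{entrances} which have these two entrances as prefixes. There are at most $36N^2$ pairs, so it is enough to show that no pair is assigned to three passages.

Suppose that it is. The three passages have the same $X$ and the same $Y$. So they are $Xy_1Y$, $Xy_2Y$, $Xy_3Y$, where $y_1$ is both a proper prefix and a proper suffix of $y_2$, and $y_2$ is both a proper prefix and a proper suffix of $y_3$. Since $Xy_1\notin\LL$ and $y_1Y\notin\LL$, an occurrence of $y_1$ in $y_2$ or $y_3$ can be preceded there only by $X^*$, and followed there only by $Y^*$.

Case 1: Assume that $Y=X^*$. Consider the occurrence of $y_1$ at the end of the prefix $y_2$ of $y_3$. It is neither at the beginning nor at the end of $y_3$, so $X^*y_1X\in\LL$. This contradicts the fact that $Xy_1X^*$ is a passage.

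Case 2: Assume that $Y=X$. Then the passage $Xy_2X$ begins with $Xy_1X^*$ and ends with $X^*y_1X$. So it is not a simple path, which is again a contradiction.
\end{proof}

\begin{defn}
A prefix $u$ of $v$ is a {\bf stop} of $v$ if there are a letter $X$ and a multicurve $\gamma$ such that $\LL(\gamma)$ does not cross $\LL(v)$, and $u$ is the longest prefix of $v$ with $Xu\in\LL(\gamma)$. The set of stops of $v$ is denoted by $\Sigma(v)$.
\end{defn}

We put $m=144N^2$.

\begin{lemma}\label{stops}
Every simple path has at most $m$ stops.
\end{lemma}

\begin{proof}
Let $u$ be a stop of $v$, given by $X$ and $\gamma$. Choose an occurrence of $Xu$ in one of the bi-infinite paths of $\gamma$, suitably oriented. Since $\LL$ is finite, this occurrence of $u$ is contained in a maximal subpath $y$ which belongs to $\LL$. Let $F$ consist of $y$ together with the edge before it and the edge after it. The language $\LL\cup\LL(\gamma)$ is simple, so $F$ is a passage by the maximality of $y$.

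We have $Xu\in\LL(F)\subseteq\LL(\gamma)$. Therefore $u$ is also the longest prefix of $v$ with $Xu\in\LL(F)$. So $u$ is determined by $X$ and $F$, and the result follows from Lemma \ref{passages}.
\end{proof}

\section{Rectangular Colorings of Complexes of Curves}

A \textit{ray} of a multicurve $\alpha$ is a one-sided infinite edge path which runs around a component of $\alpha$ in one of the two directions. A multicurve has finitely many rays. A ray has a unique extension to a periodic bi-infinite path. So the ray itself determines whether it is \textit{entered} from the left or from the right. We order the rays which begin with a given directed edge by declaring $x<x'$ if, for some $w$, the ray $x$ begins with $wL$ and the ray $x'$ begins with $wR$. This is a total order.

Let $e$ be a directed edge. Among the rays of $\alpha$ which begin with $e$, let $a_e(\alpha)$ be the largest one entered from the left, and let $b_e(\alpha)$ be the smallest one entered from the right. Either may be undefined. Note that $a_e(\beta)\neq b_e(\alpha)$ for all multicurves $\alpha,\beta$, since the two rays are entered from different sides.

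\begin{lemma}\label{rays}
We have $i(\alpha,\beta)=0$ iff, for every $e$, each of the inequalities $a_e(\beta)<b_e(\alpha)$ and $a_e(\alpha)<b_e(\beta)$ holds whenever its two sides are defined.
\end{lemma}

\begin{proof}
Suppose that $LwR\in\LL(\beta)$ and $RwL\in\LL(\alpha)$, and let $e$ be the first edge of $w$. Then $a_e(\beta)$ is at least some ray beginning with $wR$, and $b_e(\alpha)$ is at most some ray beginning with $wL$. So $a_e(\beta)>b_e(\alpha)$. Conversely, if $a_e(\beta)>b_e(\alpha)$ and $w$ is the longest common prefix of these rays, then $LwR\in\LL(\beta)$ and $RwL\in\LL(\alpha)$. The same holds with $\alpha$ and $\beta$ exchanged. Now apply Lemma \ref{cross}.
\end{proof}

Our aim is to replace these inequalities by equalities. Suppose that $i(\alpha,\beta)=0$ and that $a_e(\beta)$ and $b_e(\alpha)$ are defined. Let $u_e(\beta,\alpha)$ be the longest common prefix of these two rays. Put
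\[
A_e(\beta)=\{u_e(\beta,\gamma):i(\beta,\gamma)=0\},\qquad
B_e(\alpha)=\{u_e(\gamma,\alpha):i(\gamma,\alpha)=0\},
\]
where $\gamma$ runs over all multicurves for which the expression is defined. By Lemma \ref{rays},
\begin{equation}\label{turn}
\begin{array}{l}
u\in A_e(\beta)\ \Rightarrow\ a_e(\beta)\mbox{ begins with }uL,\\[2pt]
u\in B_e(\alpha)\ \Rightarrow\ b_e(\alpha)\mbox{ begins with }uR.
\end{array}
\end{equation}

\begin{lemma}\label{known}
If $u\in B_e(\alpha)$ and $v$ is a prefix of $b_e(\alpha)$ longer than $u$, then $u\in\Sigma(v)$. If $u\in A_e(\beta)$ and $v$ is a prefix of $a_e(\beta)$ longer than $u$, then $u\in\Sigma(v)$. Each of the sets $A_e(\beta)$, $B_e(\alpha)$ has at most $m+1$ elements.
\end{lemma}

\begin{proof}
Let $u=u_e(\gamma,\alpha)$ and let $v$ be a longer prefix of $b_e(\alpha)$. Since $\LL(v)\subseteq\LL(\alpha)$, the path $v$ is simple and $\LL(\gamma)$ does not cross $\LL(v)$. The ray $a_e(\gamma)$ begins with $uL$, so $Lu\in\LL(\gamma)$. By the maximality of $a_e(\gamma)$, we have $LuR\notin\LL(\gamma)$. As $v$ begins with $uR$, the longest prefix $u'$ of $v$ with $Lu'\in\LL(\gamma)$ is $u$. So $u\in\Sigma(v)$.

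The second statement is proved in the same way, with left and right exchanged. Finally, in any finite subset of $A_e(\beta)$ or of $B_e(\alpha)$, all the elements except the longest are stops of the longest. So the last statement follows from Lemma \ref{stops}.
\end{proof}

We now give every simple path $v$ a \textit{label} $\kappa(v)\in\{1,\dots,m^2+m+1\}$ such that
\begin{equation}\label{label}
\kappa(v)\neq\kappa(u)\quad\mbox{for all }u\neq v\mbox{ in }\ \Sigma(v)\cup\bigcup_{u'\in\Sigma(v)}\Sigma(u').
\end{equation}
By Lemma \ref{stops} there are at most $m+m^2$ such paths $u$, and they are all shorter than $v$. So the labels can be chosen by induction on length. By Lemma \ref{known}, $\kappa$ is injective on each $A_e(\beta)$ and on each $B_e(\alpha)$.

The path $u_e(\beta,\alpha)$ belongs to both $A_e(\beta)$ and $B_e(\alpha)$. The next lemma shows that the labels alone tell us which element it is.

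\begin{lemma}\label{first}
Suppose that $i(\alpha,\beta)=0$ and that $u=u_e(\beta,\alpha)$ is defined. Then $u$ is the shortest element of $B_e(\alpha)$ whose label belongs to $\kappa(A_e(\beta))$.
\end{lemma}

\begin{proof}
Let $u_1\in B_e(\alpha)$ be shorter than $u$, and let $u_2\in A_e(\beta)$. We must show that $\kappa(u_1)\neq\kappa(u_2)$. By (\ref{turn}), $u_1R$ is a prefix of $u$, and hence of $a_e(\beta)$, while $u_2L$ is also a prefix of $a_e(\beta)$. So $u_1$ and $u_2$ are distinct prefixes of $a_e(\beta)$. We apply Lemma \ref{known} in three cases.

Case 1: $u_2$ is shorter than $u_1$. Then $u_2\in\Sigma(u_1)$.

Case 2: $u_2$ is longer than $u_1$ but not longer than $u$. Then $u_2$ is a prefix of $b_e(\alpha)$, so $u_1\in\Sigma(u_2)$.

Case 3: $u_2$ is longer than $u$. Then $u_1\in\Sigma(u)$ and $u\in\Sigma(u_2)$.

In each case (\ref{label}) gives $\kappa(u_1)\neq\kappa(u_2)$.
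\end{proof}

\begin{defn}
The {\bf type} of a multicurve $\alpha$ consists of the following data for every directed edge $e$: whether $a_e(\alpha)$ is defined, whether $b_e(\alpha)$ is defined, and the two sequences of labels of the elements of $A_e(\alpha)$ and of $B_e(\alpha)$, each listed in order of increasing length.
\end{defn}

By Lemma \ref{known}, there are at most $(m^2+m+3)^{2N(m+1)}$ types.

\begin{lemma}\label{types}
Suppose that $\alpha,\alpha'$ have the same type and $\beta,\beta'$ have the same type. If $i(\alpha,\beta)=i(\alpha',\beta)=i(\alpha',\beta')=0$, then $i(\alpha,\beta')=0$.
\end{lemma}

\begin{proof}
Let $e$ be a directed edge for which $a_e(\beta')$ and $b_e(\alpha)$ are defined. Then $a_e(\beta)$ and $b_e(\alpha')$ are defined too. By Lemma \ref{first}, the three paths
\[
u_e(\beta,\alpha),\qquad u_e(\beta,\alpha'),\qquad u_e(\beta',\alpha')
\]
have the same label, since this label can be read off from the two types. The first two paths lie in $A_e(\beta)$, so they are equal. The last two lie in $B_e(\alpha')$, so they are equal. This common path lies in both $B_e(\alpha)$ and $A_e(\beta')$. By (\ref{turn}), $a_e(\beta')<b_e(\alpha)$.

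The hypothesis is unchanged if we exchange $\alpha$ with $\beta'$ and $\alpha'$ with $\beta$. So we also have $a_e(\alpha)<b_e(\beta')$ whenever both sides are defined. By Lemma \ref{rays}, $i(\alpha,\beta')=0$.
\end{proof}

\begin{theorem}\label{coloring}
There is an absolute constant $C$ such that for every surface $S$, closed or not, $\M(S)$ has a rectangular coloring with $k(S)\leq2^{Cn^3\log n}$ colors, where $n=|\chi(S)|+1$.
\end{theorem}

\begin{proof}
First assume that $\partial S\neq\emptyset$. On the multicurves of one type, the relation $i(\alpha,\beta)=0$ is reflexive and symmetric. It is also transitive, by Lemma \ref{types} with $\alpha'=\beta$. The multicurves in an equivalence class are faces of one simplex of $\C(S)$, so a class has at most $2^N$ elements. Number the elements of each class, and color a multicurve by its type and its number. Distinct multicurves of the same color lie in different classes, so the coloring is proper. It is rectangular by Lemma \ref{types}. The number of colors is at most $2^N(m^2+m+3)^{2N(m+1)}$. Since $m=144N^2$ and $N\leq6n$, this gives the stated bound.

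Now assume that $S$ is closed. We use the standard puncturing construction. Choose a hyperbolic metric on $S$ and a point $x$ which lies on none of the countably many simple closed geodesics. Then $S\setminus\{x\}$ is the interior of a surface $S_0$ with one boundary component and $|\chi(S_0)|=n$. Regard each geodesic multicurve of $S$ as a multicurve of $S_0$. Disjoint geodesics stay disjoint, and curves which are isotopic or can be made disjoint in $S_0$ have the same property in $S$. So $\M(S)$ is an induced subgraph of $\M(S_0)$. The restriction of a rectangular coloring to an induced subgraph is rectangular, and again $N\leq6n$.
\end{proof}

\section{Superinjective Simplicial Maps into Complexes of Curves}

\begin{defn}
For $k\geq1$, let $U_k$ be the graph whose vertices are the pairs $(i,p)$ with $1\leq i\leq k$ and $p=(p_1,\dots,p_k)\in\Z^k$, where $(i,p)$ is adjacent to $(j,q)$ iff $i\neq j$ and $p_j=q_i$.
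\end{defn}

\begin{lemma}\label{universal}
A countable graph $K$ which has a rectangular coloring with $k$ colors is an induced subgraph of $U_k$.
\end{lemma}

\begin{proof}
For each pair $\{i,j\}$ of distinct colors, let $K_{ij}=K_{ji}$ be the subgraph spanned by the vertices of these two colors, and number its components by distinct integers. A vertex of color $i$ and a vertex of color $j$ are adjacent iff they lie in the same component of $K_{ij}$. Indeed, a shortest path between them in $K_{ij}$ has odd length, and a path of length at least 3 could be shortened by Definition \ref{rect}.

Number the vertices of $K$ by distinct integers as well. Send a vertex $v$ of color $i$ to $(i,p)$, where $p_i$ is the number of $v$ and, for $j\neq i$, $p_j$ is the number of the component of $K_{ij}$ containing $v$. This map is injective, and it preserves adjacency and nonadjacency.
\end{proof}

We will realize the coordinates of $U_k$ as twisting numbers. For this we use the following inequality.

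\begin{lemma}{\bf (Ivanov) \cite[Lemma 4.2]{Iv2}}\label{twist}
Let $\gamma_1,\dots,\gamma_s$ be the distinct components of a multicurve, and let $f=t_{\gamma_1}^{r_1}\cdots t_{\gamma_s}^{r_s}$ with all $r_l\neq0$. For any vertices $\alpha,\beta$ of the complex of curves,
\[
i(f(\alpha),\beta)\ \geq\ \sum_{l=1}^s(|r_l|-2)\,i(\alpha,\gamma_l)\,i(\gamma_l,\beta)\ -\ i(\alpha,\beta).
\]
\end{lemma}

\begin{lemma}\label{realize}
Let $S'$ be a closed surface of genus at least $k^2+k+1$. There is a superinjective embedding of $U_k$ in $\C(S')$ whose image consists of classes of circles bounding tori with one hole, and lies in $k$ orbits of a free abelian group generated by Dehn twists about disjoint circles.
\end{lemma}

\begin{proof}
Take oriented annuli with cores $a_i,b_i$ for $1\leq i\leq k$, and $c_{ij}=c_{ji}$ for $1\leq i\leq j\leq k$. For each $i$, plumb the annulus of $a_i$ once with the annulus of $b_i$, and once with the annulus of $c_{ij}$ for every $j=1,\dots,k$. We get a connected orientable surface $F$ with $\chi(F)=-(k^2+k)$, in which the cores are homologically independent. The double of $F$ has genus $k^2+k+1$. After adding handles to the second copy of $F$, we may identify the double with $S'$. Since $S'$ retracts onto $F$, the cores are homologically independent in $S'$.

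Let $\xi_i$ be the class of the boundary of a regular neighborhood of $a_i\cup b_i$. This neighborhood is a torus with one hole. These tori are disjoint and $S'$ has genus at least 3, so $\xi_1,\dots,\xi_k$ are distinct and pairwise disjoint. The classes $\gamma_{ij}=[c_{ij}]$ are also distinct and pairwise disjoint, and $\xi_i$ is disjoint from $\gamma_{jl}$ if $i\notin\{j,l\}$. On the other hand, $\xi_i$ intersects $\gamma_{ij}$ for every $j$. Indeed, $c_{ij}$ cannot be isotoped out of the $i$-th torus because it meets $a_i$ once, and it cannot be isotoped into this torus because its homology class is not in the span of those of $a_i$ and $b_i$.

Let $\tau_{ij}=t_{\gamma_{ij}}^3$. These mapping classes commute, and $\tau_{jl}$ fixes $\xi_i$ if $i\notin\{j,l\}$. Define
\[
\mu(i,p)=\Big(\prod_{l=1}^k\tau_{il}^{\,p_l}\Big)(\xi_i).
\]
Let $(i,p)$ and $(j,q)$ be distinct vertices of $U_k$.

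Case 1: Assume that $i=j$. A mapping class carries the pair $\mu(i,p),\mu(i,q)$ to the pair $\xi_i$, $(\prod_l\tau_{il}^{\,q_l-p_l})(\xi_i)$. Since $p\neq q$, Lemma \ref{twist} shows that these two classes intersect.

Case 2: Assume that $i\neq j$, and put
\[
f=\prod_{l}\tau_{il}^{\,p_l}\ \prod_{l\neq i}\tau_{jl}^{\,q_l}.
\]
Then $\mu(i,p)=f(\xi_i)$ and $\mu(j,q)=f(\tau_{ij}^{\,q_i-p_j}(\xi_j))$. If $p_j=q_i$, these classes are distinct and disjoint. If $p_j\neq q_i$, they intersect by Lemma \ref{twist}.

So $\mu$ is a superinjective embedding. Its image lies in the orbits of $\xi_1,\dots,\xi_k$ under the group generated by the twists $t_{\gamma_{ij}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $k=k(S)$. By Theorem \ref{coloring} and Lemma \ref{universal}, $\C(S)$ is an induced subgraph of $U_k$. If $S'$ is closed and has genus at least $k^2+k+1$, let $\lambda$ be the restriction to $\C(S)$ of the embedding given by Lemma \ref{realize}.
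\end{proof}

Lemma \ref{universal} also restricts the finite subgraphs of a fixed complex of curves.

\begin{coroll}\label{count}
Let $S$ be a surface and $k=k(S)$.

(i) At most $(kr^k)^r$ graphs on the vertex set $\{1,\dots,r\}$ have superinjective embeddings in $\C(S)$.

(ii) An induced subgraph of $\C(S)$ which has $r$ vertices and contains no complete bipartite graph $K_{s,s}$ has at most $(s-1)(k-1)r$ edges.
\end{coroll}

\begin{proof}
For a graph with $r$ vertices, all the numbers in the proof of Lemma \ref{universal} can be taken in $\{1,\dots,r\}$. This gives (i). In (ii), each component of each $K_{ij}$ is complete bipartite with a side of size at most $s-1$. So $K_{ij}$ has at most $s-1$ times as many edges as vertices, and every vertex lies in $k-1$ of the graphs $K_{ij}$.
\end{proof}

Part (i) improves the bound $2^{r^{2-\epsilon}}$ of \cite{BCG}. For the sphere with five holes and the torus with two holes, whose complexes of curves have no 4-cycles, it was asked in \cite{BCG} whether subgraphs with $r$ vertices have $O(r^{2-\epsilon})$ edges. Part (ii) gives the optimal order $O(r)$.

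{\bf Remark}: A proper coloring in which no path on four vertices uses only two colors is rectangular. Every planar graph has such a coloring with 20 colors \cite{ACKKR}. So all finite planar graphs have superinjective embeddings in the complex of curves of the closed surface of genus 421.

In the other direction, let $D_r$ be the complete graph on $r$ vertices with each edge subdivided once. It is bipartite and has no 4-cycles, so its clique number, chromatic number and nested complexity length are bounded independently of $r$ \cite{BCG}. Suppose that $r>k^2$ and that $D_r$ is properly colored with $k$ colors. Then some $k+1$ original vertices $v_0,\dots,v_k$ have the same color. Two of the $k$ midpoints between $v_0$ and the others also have the same color, say $w_1$ and $w_2$, adjacent to $v_1$ and $v_2$. The path $v_1,w_1,v_0,w_2$ shows that the coloring is not rectangular. Hence no complex of curves contains all the graphs $D_r$ as induced subgraphs, although the three earlier invariants do not detect this.

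\section{Injective Homomorphisms of Right-Angled Artin Groups}

Let $\Lambda_k$ be the finite graph with vertices $x_i$ for $1\leq i\leq k$, and $s_{ij}=s_{ji}$ for $1\leq i\leq j\leq k$. The $x_i$ are pairwise adjacent, the $s_{ij}$ are pairwise adjacent, and $x_i$ is adjacent to $s_{jl}$ iff $i\notin\{j,l\}$.

\begin{lemma}\label{raag}
The assignment
\[
\varphi(i,p)=w\,x_i\,w^{-1},\qquad w=\prod_{l=1}^k s_{il}^{\,p_l},
\]
extends to an injective homomorphism $\varphi:A(U_k)\rightarrow A(\Lambda_k)$. It also embeds $U_k$ as an induced subgraph of $\Lambda_k^e$.
\end{lemma}

\begin{proof}
Let $(i,p)$ and $(j,q)$ be adjacent, so that $i\neq j$ and $p_j=q_i$. Put $f=\prod_l s_{il}^{\,p_l}\prod_{l\neq i}s_{jl}^{\,q_l}$. Then $\varphi(i,p)=fx_if^{-1}$ and $\varphi(j,q)=fx_jf^{-1}$, and these elements commute. So $\varphi$ extends to a homomorphism.

Let $T$ be the free abelian group on the $s_{ij}$. It acts on $U_k$ as follows. For each $i$ and $j$, the generator $s_{ij}$ adds 1 to the coordinate $p_j$ of every vertex $(i,p)$, and it fixes the vertices $(l,p)$ with $l\notin\{i,j\}$. Since $s_{ij}=s_{ji}$, the condition $p_j=q_i$ for adjacency of $(i,p)$ and $(j,q)$ is preserved. So we can form the semidirect product $A(U_k)\rtimes T$.

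The vertices $(i,0)$ are pairwise adjacent, and $s_{jl}$ fixes $(i,0)$ if $i\notin\{j,l\}$. Hence there is a homomorphism
\[
\psi:A(\Lambda_k)\rightarrow A(U_k)\rtimes T,\qquad \psi(x_i)=(i,0),\quad\psi(s_{ij})=s_{ij}.
\]
We have $\psi(\varphi(i,p))=(i,p)$. So $\psi\circ\varphi$ is the inclusion of $A(U_k)$, and $\varphi$ is injective.

The elements $\varphi(i,p)$ are vertices of $\Lambda_k^e$. Since $\varphi$ is injective, they are distinct, and two of them commute iff the corresponding vertices of $U_k$ are adjacent.
\end{proof}

\begin{lemma}\label{compact}
Let $K$ be a graph and $S$ be a surface. Suppose that $A(K')$ embeds in $Mod_S$ for every finite induced subgraph $K'$ of $K$. Then $K$ has a rectangular coloring with $k(S)$ colors.
\end{lemma}

\begin{proof}
By Theorem \ref{kimkoberda}(i), each $K'$ is an induced subgraph of $\M(S)$. By Theorem \ref{coloring}, it has a rectangular coloring with $k(S)$ colors. Consider the compact space of all maps from the vertices of $K$ to $\{1,\dots,k(S)\}$. The maps which restrict to a rectangular coloring of a given $K'$ form a closed subset, and these subsets have the finite intersection property. A map in their intersection is a rectangular coloring of $K$, because each condition in Definition \ref{rect} involves at most four vertices.
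\end{proof}

We can now prove the remaining two theorems.

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that (v) holds with $k$ colors. By Lemma \ref{universal}, $K$ is an induced subgraph of $U_k$, and so $A(K)$ is a subgroup of $A(U_k)$. Lemma \ref{realize} gives (i) for every closed surface of genus at least $k^2+k+1$. Lemma \ref{raag} gives (ii) and (iv) for the graph $\Lambda_k$.

If (i) holds for $S$, then (v) holds with $k(S)$ colors by Theorem \ref{coloring}. If (iii) holds for $S$, then (v) holds with $k(S)$ colors by Lemma \ref{compact}.

Finally, let $\Lambda$ be a finite graph. Giving its vertices distinct colors is a rectangular coloring. So $\Lambda$ is an induced subgraph of some $\C(S)$, and $A(\Lambda)$ embeds in $Mod_S$ by Theorem \ref{koberda}. Thus (iv) implies (iii). If $K$ is an induced subgraph of $\Lambda^e$, then by Theorem \ref{kimkoberda}(ii) the group $A(K')$ embeds in $A(\Lambda)$, and hence in $Mod_S$, for every finite induced subgraph $K'$ of $K$. By Lemma \ref{compact}, (ii) implies (v).
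\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $k=k(S)$ and $\Lambda=\Lambda_k$. Let $K$ be either $\C(S)$ or a graph such that $A(K)$ embeds in $Mod_S$. In both cases $K$ is countable, and it has a rectangular coloring with $k$ colors by Theorem \ref{coloring} or Lemma \ref{compact}. By Lemmas \ref{universal} and \ref{raag}, $K$ is an induced subgraph of $\Lambda^e$ and $A(K)$ embeds in $A(\Lambda)$. The last statement follows because a finitely generated right-angled Artin group is linear over $\Z$ \cite{HW}.
\end{proof}

\end{document}
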